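\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\D{{\bf D}}
\def\S{\mathcal{S}}
\def\L{\mathcal{L}}
\def\Z{\mathcal{Z}}
\def\E{\mathcal{E}}
\def\g{\mathfrak{g}}
\newcommand{\stm}[1]{\par\vskip .2cm\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\par\vskip .2cm}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity of earthquakes]{The optimal regularity of earthquakes and Thurston's boundary for hyperbolic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A tangent vector to the Teichm\"uller space $T(X)$ of a hyperbolic lamination $X$ is an infinitesimal earthquake. Following that earthquake for unit time defines a map from the tangent space to $T(X)$. We show that this map is a $C^1$ diffeomorphism which, on bounded sets, is bi-Lipschitz and has a log-Lipschitz derivative. After a radial rescaling it extends to a homeomorphism from the closed unit ball onto Thurston's closure $T(X)\cup PML(X)$. We also compare the Teichm\"uller distance with the distance between earthquake measures in every H\"older norm, and we bound the distance from an earthquake measure to the Liouville current of the earthquake. All of these estimates are optimal for the universal hyperbolic solenoid and for the unit disk.
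\end{abstract}

\maketitle

\section{Introduction}

Sullivan \cite{Su} obtained the universal hyperbolic solenoid $\S$ by passing to the inverse limit over all finite pointed covers of a closed hyperbolic surface. It is a basic example of a \emph{hyperbolic lamination}, a space foliated by hyperbolic surfaces whose metrics vary continuously from leaf to leaf. Other examples are the unit disk $\D$, all hyperbolic Riemann surfaces, and the punctured solenoid. The Teichm\"uller space $T(X)$ of a hyperbolic lamination is a Banach manifold. It is infinite dimensional for every non-trivial compact lamination \cite{AS}.

Thurston's earthquake theorem \cite{Th} parametrizes hyperbolic structures by measured laminations. \v Sari\'c \cite{Sa1} extended it to $\S$. He proved that the earthquake map $ML(\S)\to T(\S)$ is a homeomorphism, and he attached $PML(\S)$ to $T(\S)$ as a boundary. Miyachi and \v Sari\'c \cite{MS} then obtained the homeomorphism for $\D$, and hence for all hyperbolic Riemann surfaces. (In particular the converse of \cite[Proposition 3.2]{Sa1} holds, contrary to the remark following it.) These results give no modulus of continuity. The estimates of Gardiner, Hu and Lakic \cite{GHL}, \cite{Hu1} compare one earthquake with the identity. Our aim is to compare two arbitrary earthquakes.

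Measured laminations have no evident linear structure, but they acquire one when $\mu$ is identified with the infinitesimal earthquake $v_\mu$ in the tangent space $\Z(X)$ to $T(X)$ at the basepoint. Our main result is that the earthquake map is then a diffeomorphism. No compactness and no assumption on the transversals or on the topology of the leaves is needed.

\stm{Theorem 6.2}{\it Let $X$ be a hyperbolic lamination. The maps $\mu\mapsto v_\mu$ and $\mu\mapsto E_\mu(X)$ are bijections from $ML(X)$ onto $\Z(X)$ and $T(X)$. The map
$$\E:\Z(X)\to T(X),\qquad \E(v_\mu)=E_\mu(X),$$
is a $C^1$ diffeomorphism. On bounded sets it is bi-Lipschitz, and the derivatives of $\E$ and $\E^{-1}$ in Bers coordinates have modulus of continuity $Ct\log(e+1/t)$.}

\vskip .2cm
For closed surfaces, $C^1$ regularity is due to Scarinci and Schlenker \cite{SS}, who build on Bonahon \cite{Bo2} and on Krasnov and Schlenker \cite{KS}. That approach uses the finite-dimensional piecewise linear structure of the space of measured laminations. As far as we know, even the Lipschitz estimate is new for $\S$ and for $\D$, and the modulus for the derivative is new for closed surfaces as well.

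The topology of $ML(\S)$ in \cite{Sa1} is given by norms $\|\cdot\|_\nu$ dual to $C^\nu$ test functions, $0<\nu\le1$. We treat all $\nu>0$.

\stm{Theorem 6.3}{\it Let $\mu,\mu'\in ML(X)$ have Thurston norm at most $M$, and let $d$ be the Teichm\"uller distance between $E_\mu(X)$ and $E_{\mu'}(X)$. With $C=C(M,\nu)$,
$$C^{-1}d\le\|\mu-\mu'\|_\nu\le
\begin{cases}C\,d,&\nu>1,\\ C\big(d\sqrt{\log(e+1/d)}\,\big)^\nu,&0<\nu\le1.\end{cases}$$}

Thurston's boundary is defined through Bonahon's Liouville map $\L$ \cite{Bo1}. The convergence $\frac1t\L(E_{t\mu}(X))\to\mu$ along a single ray is known for $\S$ \cite{Sa1} and for Riemann surfaces \cite{Sa3}, \cite{BS}. We give a rate which is uniform in $\mu$, and use it to identify the closure.

\stm{Theorem 7.2}{\it For $0<\nu\le1$ and all $\mu\in ML(X)$,
$$\|\L(E_\mu(X))-\mu\|_\nu\le C_\nu(2+\|\mu\|)^{1-\nu}\log^\nu(2+\|\mu\|).$$}

\stm{Theorem 7.3}{\it The closure of $T(X)$ in the space of projective currents is $T(X)\cup PML(X)$. The map $v\mapsto\E(v/(1-\|v\|))$ extends to a homeomorphism from the closed unit ball of $\Z(X)$ onto this closure, and the extension sends a unit vector $v_\mu$ to $[\mu]$.}

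\vskip .2cm
For closed surfaces, Theorem 7.3 is a form of Thurston's compactification theorem; compare \cite{Pa}. Finally, the logarithms above are all necessary.

\stm{Theorem 8.1}{\it For $X=\S$ and $X=\D$, the modulus of continuity of the derivative of $\E$ in Theorem 6.2 and the bounds in Theorems 6.3 and 7.2 have the optimal order. In particular $\E$ is $C^{1,\alpha}$ for each $\alpha<1$, but it is not $C^{1,1}$ on any neighborhood of $0$.}

\vskip .2cm
We do not optimize the dependence of the constants on $M$, and we do not claim optimality for each individual $X$.

The work takes place in the disk, in Sections 3--5. We use Thurston's description of an earthquake by extreme M\"obius maps \cite{Th}, and its infinitesimal counterpart by convex envelopes, which is due to Diaf \cite{Di} following Mess \cite{Me}. The key observation is that the difference of two nearby infinitesimal earthquakes almost commutes with the translations along the leaves of both laminations. The passage from the disk to laminations in Section 6 follows the method of \cite{Sa1}.

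\section{Preliminaries}

Let $G=PSL_2(\mathbb R)$ act on $\D$, with Lie algebra $\g$, and let $\rho$ be the hyperbolic distance. We compute in $G$ and $\g$ with matrices. An estimate \emph{as seen from $w$} is an estimate after conjugating $w$ to $0$. Primes mark the objects of a second lamination, and dots denote derivatives. We put
$$\omega(t)=t\log(e+1/t).$$

\subsection{The universal Teichm\"uller space}

The space $T(\D)$ consists of the quasisymmetric maps of $S^1$ modulo post-composition by $G$. The distance $d_T([h],[h'])$ is the logarithm of the least maximal dilatation of an extension of $h'h^{-1}$. We use the following standard facts \cite{GL}, \cite{Le}.

\begin{itemize}
\item[(T1)] If $k:S^1\to S^1$ has an $e^d$-quasiconformal extension and $w\in\D$, then for some $N\in G$ the map $N^{-1}k$ moves points by $O(d)$ in the visual metric from $w$.
\item[(T2)] The Bers embedding $\beta$ of $T(\D)$ into the Banach space $B(\D)$ of bounded holomorphic quadratic differentials is bi-Lipschitz on bounded sets. The image of a bounded set has a uniform neighborhood contained in the image of a bounded set.
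\item[(T3)] Let $f^\kappa$ be a quasiconformal self-map of $\D$ with Beltrami coefficient $\kappa$. For each $h$, the map $\kappa\mapsto\beta([f^\kappa\circ h])$ is holomorphic on the unit ball of $L^\infty(\D)$ and bounded by an absolute constant.
\end{itemize}

We identify a vector field $v(\theta)\partial_\theta$ on $S^1$ with the function $v$. Then $\g$ consists of the restrictions of affine functions on $\mathbb R^2$. Let $|v|_z$ be the supremum norm in the visual metric from $z$, and let $\Pi_z$ be the orthogonal projection to $\g$ in the corresponding $L^2$ space. The tangent space $\Z(\D)$ consists of the continuous fields, modulo $\g$, with
$$\|v\|:=\sup_z|v-\Pi_zv|_z<\infty.$$
This is the Zygmund class \cite{GL}. Equivalent norms are the Zygmund norm of $v-\Pi_0v$, the quotient norm coming from Beltrami coefficients, and the Bers norm $\sup_{\gamma\in G}|\widehat{\gamma^*v}(2)|$, where the hat denotes a Fourier coefficient.

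Suppose $\|W\|\le\delta\le1/2$ and $|W|_0\le C\delta$, and put
$$\eta=\delta\sqrt{\log(e+1/\delta)}.$$
Let $W_0$ be the convolution of $W$ with a smooth even bump of width $\delta$. The classical estimates for Zygmund functions \cite{Zy} give
\begin{equation}\label{zyg}
\begin{gathered}
|W(a)-W(b)|\le C\delta\,\omega(|a-b|),\qquad |W-W_0|\le C\delta^2,\\
|\dot W_0|\le C\omega(\delta),\qquad\|\dot W_0\|_{L^2}\le C\eta.
\end{gathered}
\end{equation}
The last inequality follows from Parseval's identity, since each dyadic block of the Fourier series of $\dot W$ has $L^2$ norm $O(\delta)$.

On bounded sets we also use the \emph{weak topologies}. These are uniform convergence of normalized representatives in $T(\D)$ and $\Z(\D)$, locally uniform convergence in $B(\D)$, and weak* convergence for measures. Bounded sets are weakly precompact, and $\beta$ is a weak homeomorphism on them.

\subsection{Earthquakes in the unit disk}

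A measured lamination $\mu$ is a positive Radon measure on the space of unoriented geodesics whose support consists of disjoint geodesics, the \emph{leaves}. The \emph{strata} are the leaves and the complementary \emph{gaps}. The Thurston norm $\|\mu\|$ is the supremum of the transverse measures of unit arcs, and $ML(\D)=\{\mu:\|\mu\|<\infty\}$. Let $E=E_\mu$ be the left earthquake along $\mu$, let $h=h_\mu$ be its boundary map, and let $v=v_\mu=\frac{d}{dt}h_{t\mu}|_{t=0}$.

\begin{itemize}
\item[(E1)] The map $\mu\mapsto[h_\mu]$ is a bijection $ML(\D)\to T(\D)$ under which bounded sets correspond \cite{Th}, \cite{GHL}, \cite{Hu1}, \cite{Sa2}. It is a weak homeomorphism on bounded sets \cite[Proposition 3.1]{Sa1}.
\item[(E2)] The map $\mu\mapsto v_\mu$ is a bijection $ML(\D)\to\Z(\D)$, and $\|v_\mu\|\asymp\|\mu\|$ \cite{Ga}, \cite{Hu2}, \cite{Di}.
\end{itemize}

Call $z\in\D$ \emph{regular} if it lies on no atom of the laminations under consideration. On the stratum through a regular point $z$, the earthquake is an isometry $g_z\in G$ and the infinitesimal earthquake is a Killing field $K_z\in\g$. For a leaf $\ell$ crossing an oriented geodesic arc, let $\xi_\ell\in\g$ generate the unit speed translation along $\ell$ which is positive on the forward side. By the construction of earthquakes \cite{Th}, \cite{GHL}, along the arc we have
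\begin{equation}\label{ode}
dK=g^{-1}dg=\xi_\ell\,d\mu,
\end{equation}
where an atom of mass $m$ is opened into a time interval of length $m$. A pair $(K,g)$ which occurs while the path is at $z$ is a \emph{value over $z$}.

Let $S$ be the ideal boundary of the stratum through $z$. Then $z$ lies in the convex hull of $S$. Since all leaves shear in the same direction, each value over $z$ satisfies
\begin{equation}\label{supp}
K\le v\quad\text{and}\quad g\le h,\qquad\text{with equality on }S.
\end{equation}
The second inequality refers to suitable lifts to $\mathbb R$.

Summing \eqref{ode} along rays gives $|v-K_z|_z\le C\|\mu\|$. We also have
\begin{equation}\label{qi}
\rho(Ez,Ez')\le\rho(z,z')+\mu([z,z']).
\end{equation}
The map $E^{-1}$ is a right earthquake with quasisymmetric boundary values, so it satisfies a similar bound. Thus $E$ is a quasi-isometry with constants depending only on a bound for $\|\mu\|$.

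\subsection{Norms on measures}

We record a geodesic crossing the horizontal diameter $\Delta$ by the pair $(x,y)\in(-\pi/2,\pi/2)^2$, where its endpoints are $(\sin x,\cos x)$ and $(\sin y,-\cos y)$. Disjoint geodesics are ordered in the same way by both coordinates.

A \emph{$\nu$-test function} is a $G$-translate of a function of $C^\nu$ norm at most one supported in $[-\pi/4,\pi/4]^2$. Here $C^\nu=C^{k,\nu-k}$ for $k<\nu\le k+1$. For a signed measure $\lambda$, let $\|\lambda\|_\nu$ be the supremum of $|\lambda(\varphi)|$ over the $\nu$-test functions. The norms with $0<\nu\le1$ define the Fr\'echet topology of \cite{Sa1}, \cite{MS}. A $C^\nu$ function with support in a fixed compact set is a bounded combination of test functions, and $\|\mu\|_\nu\asymp\|\mu\|$ on $ML(\D)$.

The infinitesimal earthquake along the single geodesic with endpoints $e^{i(\theta_0\pm a)}$ is $(\cos(\theta-\theta_0)-\cos a)_+/\sin a$. Its second Fourier coefficient is $e^{-2i\theta_0}\sin^2a/(3\pi)$. Hence, if $\zeta_1,\zeta_2\in S^1$ denote the endpoints of a leaf,
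$$\widehat{v_\mu}(2)=-\frac1{12\pi}\int(\bar\zeta_1-\bar\zeta_2)^2\,d\mu.$$
By a partition of unity, the integrand is a sum over $n\ge0$ of $O(2^n)$ test functions with coefficients $O(4^{-n})$. Applying this to all translates of $\mu$ and $\mu'$ gives
\begin{equation}\label{easy}
\|v_\mu-v_{\mu'}\|\le C_\nu\|\mu-\mu'\|_\nu\qquad(\nu>0).
\end{equation}
The same formula shows that $\mu\mapsto v_\mu$ is weakly continuous on bounded sets. By compactness it is a weak homeomorphism there.

\section{The Lipschitz estimate in the unit disk}

In Sections 3--5 all laminations have norm at most $M$, and constants may depend on $M$. We write $W=v-v'$.

\stm{Lemma 3.1}{\it Let $(K,g)$ and $(K',g')$ be values of $\mu$ and $\mu'$ over $0$, and let $\epsilon$ be small.

{\rm(a)} If $|v-v'|_0\le\epsilon$, then $[K-K',\xi_\ell]=O(\epsilon)$ for each leaf $\ell$ of $\mu$ or $\mu'$ through $0$.

{\rm(b)} Suppose $h$ and $h'$ are uniformly $\epsilon$-close and $g,g'$ are bounded. Then the principal logarithm $D=\log(g'^{-1}g)$ is defined and bounded, $d\exp_D$ has a bounded inverse, and $[D,\xi_\ell]=O(\epsilon)$ for each such leaf.}

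\stm{Proof} In (a), write $K-K'=\alpha+\psi$ with $\alpha$ constant and $\psi$ linear. In (b), post-compose both maps with $g'^{-1}$, so that $g'=1$, and write the lift of $g$ as $\theta+\alpha+\psi(\theta)$. Here $\psi=2\arg(1+ae^{-i\theta})$ is the displacement of a translation with axis through $0$, and $|a|$ is bounded away from $1$. In both cases $\psi$ is a linear function times a factor between $1/C$ and $C$.

By \eqref{supp}, $\alpha+\psi\ge-C\epsilon$ on $S$ and $\alpha+\psi\le C\epsilon$ on $S'$. The origin lies in the convex hulls of both sets. So $\psi\le0$ somewhere on $S$ and $\psi\ge0$ somewhere on $S'$, which gives $\alpha=O(\epsilon)$.

If a leaf $\ell$ of $\mu$ passes through $0$, then $\psi\ge-C\epsilon$ at its two antipodal endpoints. These two values have opposite signs and comparable sizes, so both are $O(\epsilon)$. The same holds for a leaf of $\mu'$.

Thus in (a), $K-K'$ is $O(\epsilon)$-close to a multiple of $\xi_\ell$. In (b), $g'^{-1}g$ is $O(\epsilon)$-close to a bounded translation, which can be taken along $\ell$ when such a leaf exists. The principal logarithm is a diffeomorphism near the translations, and the lemma follows. \eop

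Since $d\exp_D(A)=\int_0^1e^{sD}Ae^{(1-s)D}ds$, for bounded $D$ we have
\begin{equation}\label{dexp}
d\exp_D(A-A')=e^DA-A'e^D+O\big(|[D,A]|+|[D,A']|\big).
\end{equation}

Fix a smooth partition of unity $\{\chi_i\}$ on $\D$ with bounded gradients, subordinate to unit balls of bounded overlap with centers $w_i$. Write $i\sim j$ if the balls meet.

\stm{Lemma 3.2}{\it There is a bounded real-linear map $\Theta$ with the following property. Let $N_i\in G$ satisfy $N_i^{-1}N_j=\exp Y_{ij}$ and $|Y_{ij}|_{w_i}\le\epsilon$ for $i\sim j$, with $\epsilon$ small. Then there is a quasiconformal self-map $F$ of $\D$ with $\rho(Fw_i,N_iw_i)\le C$ whose Beltrami coefficient is $\Theta((Y_{ij}))+O(\epsilon^2)$ in $L^\infty$.}

\stm{Proof} In the hyperboloid model, let $F(w)$ be the radial projection of $\sum_j\chi_j(w)N_jw$ to the hyperboloid. On the $i$-th ball, $N_i^{-1}F$ is given by the same formula with $\exp Y_{ij}$ in place of $N_j$. So its $1$-jet is a smooth function of boundedly many $Y_{ij}$, with uniform bounds, and it is the jet of the identity when they vanish. Hence $F$ is locally bi-Lipschitz with a uniform constant. It is therefore a covering, and so a diffeomorphism. Taylor's formula, with a fixed measurable choice of $i$ for each point, gives the Beltrami coefficient. \eop

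\stm{Proposition 3.3}{\it We have $d_T([h],[h'])\asymp\|v-v'\|$.}

\stm{Proof} Put $d=d_T([h],[h'])$ and $\delta=\|W\|$. Both are bounded, so in each direction we may assume that the larger side of the desired inequality is small.

Parametrize an arc of bounded length between regular points by the sum of its length and the two transverse measures. By \eqref{ode} we obtain Lipschitz paths, on a bounded time interval, with
$$\dot K=g^{-1}\dot g=A,\qquad\dot K'=g'^{-1}\dot g'=A'.$$
At almost every time, $A$ is either zero or a multiple of $\xi_\ell$ by a factor at most one, where $\ell$ is the leaf of $\mu$ through the current point. The same holds for $A'$.

\emph{The bound $d\le C\delta$.} For regular $z$ define
\begin{equation}\label{N}
D_z=K_z-K'_z-\Pi_zW,\qquad N_z=g'_z\exp(D_z)\,g_z^{-1}.
\end{equation}
Then $|D_z|_z\le C$, so $\rho(N_zEz,E'z)\le C$.

Let $z_1,z_2$ be regular points at bounded distance. Normalize so that $z_1=0$, $g_0=g_0'=1$ and $\Pi_0W=0$. Along $[z_1,z_2]$ put $D=K-K'$ and $N=g'e^Dg^{-1}$. Then
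\begin{equation}\label{Ndot}
\dot N=g'\big(A'e^D+d\exp_D(A-A')-e^DA\big)g^{-1}.
\end{equation}
This is $O(\delta)$ by \eqref{dexp} and Lemma 3.1(a), applied at each point of the arc. Also $\Pi_{z_2}W=O(\delta)$. Therefore $N_{z_1}^{-1}N_{z_2}=1+O(\delta)$ as seen from $Ez_1$.

Choose regular points $z_i$ with $\rho(Ez_i,w_i)\le C$. Since $E$ is a quasi-isometry, $\rho(z_i,z_j)\le C$ for $i\sim j$. Lemma 3.2 with $N_i=N_{z_i}$ gives a $(1+C\delta)$-quasiconformal map $F$. The maps $F\circ E$ and $E'$ are a bounded distance apart, so $F$ extends $h'h^{-1}$. Thus $d\le C\delta$.

\emph{The bound $\delta\le Cd$.} For regular $z$, now choose $N_z$ by (T1) for $k=h'h^{-1}$ and $w=Ez$. Put
$$Z_z=K_z-K'_z-\log(g_z'^{-1}N_zg_z).$$
Let $z_1,z_2$ be regular with $\rho(z_1,z_2)\le2$. Normalize so that $z_1=0$ and $g_0=N_0=1$. Then $h$ and $h'$ are $Cd$-close, and $N_{z_2}=1+O(d)$. The quasi-isometry $E'E^{-1}$ has boundary values close to the identity, so it moves $0$ a bounded distance. Hence $g$ and $g'$ are bounded along $[z_1,z_2]$, and Lemma 3.1(b) applies. In particular $Z_z$ is defined, and $|W-Z_z|_z\le C$.

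Differentiating $e^D=g'^{-1}g$ along the arc and using \eqref{dexp}, we get
$$d\exp_D(\dot D)=e^DA-A'e^D=d\exp_D(A-A')+O(d).$$
So $K-K'-D$ changes by $O(d)$, and $|Z_{z_1}-Z_{z_2}|_{z_1}\le Cd$.

Fix a regular $z_0$ and $\zeta\in S^1$. Choose regular points $z_n$ within $1/2$ of the point at distance $n$ along the ray from $z_0$ to $\zeta$. The length of a tangent vector at $\zeta$ as seen from $z_0$ is at most $Ce^{-n}$ times its length as seen from $z_n$. Hence $Z_{z_n}(\zeta)\to W(\zeta)$, and
$$|(W-Z_{z_0})(\zeta)|_{z_0}\le\sum_nCde^{-n}\le Cd.$$
Regular points are dense, so $\delta\le Cd$. \eop

\section{The distance between measures in the unit disk}

We use the Klein model with coordinates $(s_1,s_2)$. Let $u$ be the supremum of the affine functions which are at most $v$ on $S^1$. It is convex and equals $v$ on $S^1$. By \eqref{supp}, each value $K$ over $z$ is a supporting affine function of $u$ at $z$.

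Along $\Delta$ the slope $p=\partial_{s_1}K$ increases, with $dp=\partial_{s_1}\xi_\ell\,d\mu$. We use $p$ as the parameter and write $K_p$, $g_p$. It ranges over an interval, and for almost every $p$ in that interval the path is crossing a leaf $\ell(p)=(x(p),y(p))$. Both coordinates are nondecreasing. The derivative $A(p)=\partial_pK_p$ is the affine function which vanishes on $\ell(p)$ and has $\partial_{s_1}A=1$.

For $p$ outside this interval, the supporting line of slope $p$ of $u|_\Delta$ touches at an end of $\Delta$. Extend it by the Hahn--Banach theorem to an affine function $K_p\le u$, and put $x(p)=y(p)=\pm\pi/2$ accordingly.

Thus for almost every real $p$ we have $K_p\le v$, with equality at the upper point $x(p)$ and the lower point $y(p)$, and
$$K_p(0)=\min_{|s|\le1}\big(u(s,0)-ps\big).$$
For $\varphi$ compactly supported in the geodesics crossing $\Delta$,
\begin{equation}\label{lag}
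\mu(\varphi)=\int_{\mathbb R}\Phi(\ell(p))\,dp,\qquad\Phi(\ell)=\varphi(\ell)/\partial_{s_1}\xi_\ell.
\end{equation}
The weight $\partial_{s_1}\xi_\ell$ is smooth and positive.

Assume $\|W\|\le\delta\le1/2$, and normalize so that $|W|_0\le C\delta$. Then $|u-u'|\le C\delta$. Fix a square $\Omega=[-b,b]^2$ with $b<\pi/2$; constants may depend on $b$. The set
$$P=\{p:\ell(p)\in\Omega\text{ or }\ell'(p)\in\Omega\}$$
has bounded measure. The function $D_p=K_p-K'_p$ is independent of $s_1$ and satisfies $D_p(0)=O(\delta)$. Moreover,
\begin{equation}\label{touch}
D_p\ge W\text{ at }x(p),y(p),\qquad D_p\le W\text{ at }x'(p),y'(p).
\end{equation}
For $p\in P$, one of these pairs bounds the $s_2$-slope from both sides. Hence
\begin{equation}\label{Dp}
|D_p|_0\le C\delta\qquad(p\in P).
\end{equation}

Write $f[a,a']$ for the difference quotient of $f$ between two points of the same semicircle.

\stm{Lemma 4.1}{\it There is $r_0>0$ with the following property. Let $p_1<p_2$, and let $\ell(p_1),\ell(p_2)$ lie in a square of side $r_0$ in $\Omega$. If $x(p_2)<x'(p_1)$, then
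$$p_2-p_1\le C\big(\delta+|W[x(p_2),x'(p_1)]|\big).$$
If $x'(p_2)<x(p_1)$, the same holds with $W[x'(p_2),x(p_1)]$. The same statements hold for $y$, and with $\mu$ and $\mu'$ exchanged.}

\stm{Proof} Put $a=x(p_2)$, $a'=x'(p_1)$ and
$$D=K_{p_2}-K'_{p_1}=D_{p_1}+\int_{p_1}^{p_2}A(p)\,dp.$$
We have $D(a)\ge W(a)$ and $D(a')\le W(a')$, so $D[a,a']\le W[a,a']$.

On the upper semicircle, $A(p)$ has a single simple zero at $x(p)$, where it increases. So $A(p)[x(p),a']>0$ for every $a'\in[-\pi/2,\pi/2]$. By compactness, $A(p)[a,a']\ge c>0$ whenever $\ell(p)\in\Omega$ and $|a-x(p)|\le r_0$. This applies to all $p\in[p_1,p_2]$. With \eqref{Dp} we get $c(p_2-p_1)-C\delta\le W[a,a']$. The other cases follow by symmetry. \eop

\stm{Lemma 4.2}{\it We have
$$\int_P|\ell-\ell'|\,dp\le C\eta,\qquad\int_P\big(|W(x)-W(x')|+|W(y)-W(y')|\big)\,dp\le C\eta^2.$$}

\stm{Proof} Let $H$ be $\delta$ plus the uncentered Hardy--Littlewood maximal function of $\dot W_0$. By \eqref{zyg} and the maximal theorem, $\|H\|_{L^2}\le C\eta$. Also $|W[a,a']|\le CH(\theta)$ whenever $a\le\theta\le a'$ and $a'-a\ge\delta$.

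Cover $\Omega$ by boundedly many squares $Q$ as in Lemma 4.1. By that lemma, the set
$$\{p:\ell(p)\in Q,\ x(p)+\delta\le\theta\le x'(p)\}$$
has diameter at most $CH(\theta)$. Fubini's theorem gives, for $j=0,1$,
$$\int_{\ell(p)\in Q}\Big(\int_{x(p)+\delta\le\theta\le x'(p)}H(\theta)^j\,d\theta\Big)dp\le C\int H^{j+1}\le C\eta^{j+1}.$$

For $j=0$ this bounds the integral of $(x'-x)_+$, up to an error $O(\delta)$. For $j=1$ it bounds the integral of $|W(x)-W(x')|$ over $\{x<x'\}$. Indeed, by \eqref{zyg} this difference is at most the inner integral plus $C\delta\omega(\delta)=C\eta^2$. The remaining cases are symmetric. \eop

\stm{Proposition 4.3}{\it If $\nu>1$, then $\|\mu-\mu'\|_\nu\le C_\nu\delta$. If $0<\nu\le1$, then $\|\mu-\mu'\|_\nu\le C_\nu\eta^\nu$.}

\stm{Proof} By invariance we may assume that the test function is supported in $[-\pi/4,\pi/4]^2$, and we take $b=1$. By \eqref{lag} we must bound
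$$I(\Phi)=\int\big(\Phi(\ell(p))-\Phi(\ell'(p))\big)\,dp.$$
For $\nu\le1$ we have $|I(\Phi)|\le C\int_P|\ell-\ell'|^\nu dp\le C\eta^\nu$, by Lemma 4.2 and H\"older's inequality.

For $\nu>1$ we first consider $\Phi$ supported in a square $Q$ of side $r\le r_0/3$ with $3Q\subset\Omega$, whose derivatives of order $k\le2$ are bounded by $r^{-k}$. We claim that
\begin{equation}\label{local}
|I(\Phi)|\le C\delta\log(e+1/r).
\end{equation}

The set of $p$ with $\ell(p)\in Q$ and $\ell'(p)\notin3Q$ is a union of four sets, one for each side of $3Q$. By Lemma 4.1 and \eqref{zyg}, each has diameter at most $C\delta\log(e+1/r)$. The same holds with $\ell$ and $\ell'$ exchanged. It remains to integrate over the interval $P_0$ on which both $\ell$ and $\ell'$ lie in $3Q$.

Let $Z$ be the affine function of $s_2$ which agrees with $W$ at the two endpoints of the geodesic at the center of $Q$. For $p\in P_0$, the estimates \eqref{touch}, \eqref{Dp} and \eqref{zyg} show that $D_p-Z$ is $O(\delta\omega(r))$ at these two points. Hence $|D_p-Z|_0\le C\delta\omega(r)$.

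The function $A$ is a smooth coordinate for the geodesic $\ell$. In this coordinate,
$$\Phi(\ell)-\Phi(\ell')=\Psi\cdot(A-A')=\Psi\cdot\partial_p(D_p-Z),$$
where $\Psi=\int_0^1\nabla\Phi(A'+t(A-A'))\,dt$. By monotonicity, $A$ and $A'$ have variation $O(r)$ on $P_0$. So the supremum and the variation of $\Psi$ are both $O(1/r)$. Integration by parts proves \eqref{local}.

It suffices to treat $1<\nu<2$. By mollifying at dyadic scales, write a general $\Phi\in C^\nu$ as $\sum_{n\ge n_0}\Phi_n$, where $\|\Phi_n\|_{C^k}\le C2^{n(k-\nu)}$ for $k\le2$. Split $\Phi_n$ by a partition of unity at scale $2^{-n}$. The supports of $\mu$ and $\mu'$ are monotone in $\Omega$, so they meet only $O(2^n)$ of the squares. By \eqref{local},
$$|I(\Phi)|\le C\sum_n2^{n(1-\nu)}n\,\delta\le C_\nu\delta.$$
\eop

\section{Second differences in the unit disk}

We now refine the first half of the proof of Proposition 3.3, running along the two laminations at equal slopes. Let $\delta=\|W\|$ be small, and let $D_z$ and $N_z$ be as in \eqref{N}.

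\stm{Lemma 5.1}{\it {\rm(a)} The average of $|D_z|_z$ over any unit ball is $O(\eta)$.

{\rm(b)} Let $z_1,z_2$ be regular points at bounded distance with $|D_{z_i}|_{z_i}=O(\eta)$. Suppose that the leaves of $\mu$ and $\mu'$ crossing $[z_1,z_2]$ do so at angles bounded below. Then, as seen from $Ez_1$,
$$N_{z_1}^{-1}N_{z_2}=1+\Lambda(W)+O(\eta^2),$$
where $\Lambda:\Z(\D)\to\g$ is linear, has bounded norm, and depends only on $E,z_1,z_2$.}

\stm{Proof} (a) Center the ball $U$ at $0$ and normalize $\Pi_0W=0$. Then $\Pi_zW=O(\delta)$ on $U$. For almost every $z$, the affine function $K_z-K'_z$ has the same $1$-jet at $z$ as $u-u'$. Since $u-u'=O(\delta)$, integration by parts shows that its Euclidean mean over $U$ is $O(\delta)$.

If $|\psi|\le1$ has mean zero on $U$, then \eqref{ode} gives
$$\int_U\psi(z)(K_z-K'_z)\,dz=\int\Big(\xi_\ell\int_{U\cap\{\xi_\ell>0\}}\psi\Big)\,d(\mu-\mu')(\ell).$$
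The integrand on the right does not depend on the sign of $\xi_\ell$. It is uniformly Lipschitz in $\ell$ and is supported on the geodesics meeting $U$. So the integral is $O(\eta)$ by Proposition 4.3, and (a) follows by duality.

(b) Normalize so that $z_1=0$, the point $z_2$ lies on $\Delta$ to the right, $g_0=g'_0=1$ and $\Pi_0W=0$. The leaves crossing the arc lie in a fixed square $\Omega$. They correspond to slope intervals $[p_1,p_2]$ and $[p_1',p_2']$ with $|p_i-p_i'|=O(\eta)$. On the product of these intervals define
$$N(p,p')=g'_{p'}\exp(K_p-K'_{p'})\,g_p^{-1}.$$

Join $(p_1,p_1')$ to $(p_2,p_2')$ by a monotone path which follows the diagonal over the intersection of the intervals and has length $O(\eta)$ elsewhere. Off the diagonal we have $K_p-K'_{p'}=O(\eta)$. So $\dot N=O(\eta)$ there by \eqref{Ndot}, and these parts contribute $O(\eta^2)$. On the diagonal, $D_p=O(\delta)$ by \eqref{Dp}, and expanding \eqref{Ndot} gives
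$$N^{-1}\dot N=g_p[A,D_p]g_p^{-1}+O(\delta|\ell-\ell'|+\delta^2).$$

Let $W_\ell$ be the affine function of $s_2$ which agrees with $W$ at the endpoints of $\ell$. By \eqref{touch},
\begin{align*}
0\le(D_p-W)(x)&\le(D_p-W)(x)-(D_p-W)(x')\\
&\le C\delta|x-x'|+|W(x)-W(x')|,
\end{align*}
and similarly at $y$. Lemma 4.2 therefore shows that $|D_p-W_{\ell(p)}|_0$ has integral $O(\eta^2)$. Hence
$$N_{z_1}^{-1}N(p_2,p_2')=1+\int_{p_1}^{p_2}g_p[A(p),W_{\ell(p)}]g_p^{-1}\,dp+O(\eta^2).$$
Finally,
$$N_{z_2}=N(p_2,p_2')\big(1-g_{z_2}(\Pi_{z_2}W)g_{z_2}^{-1}+O(\eta^2)\big).$$
Both first order terms are bounded linear functions of $W$ which do not involve $\mu'$. \eop

\stm{Proposition 5.2}{\it The map $f=\beta\circ\E:\Z(\D)\to B(\D)$ satisfies, on bounded sets,
\begin{equation}\label{second}
\|f(v+W)+f(v-W)-2f(v)\|\le C\|W\|\,\omega(\|W\|).
\end{equation}}

\stm{Proof} We may assume that $\delta=\|W\|$ is small. Apply \eqref{N} with $v'=v\pm W$ to obtain $D_z^\pm$ and $N_z^\pm$. Call a regular point \emph{good} if $|D_z^\pm|_z\le C_0\eta$ for both signs. By Lemma 5.1(a), for large $C_0$ the good points fill half the area of each unit ball.

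Let $z_1,z_2$ be good points at bounded distance. If an arc of bounded length from $z_1$ meets a leaf at an angle less than $c$, then that leaf passes within $O(c)$ of $z_1$ and is $O(c)$-close to the geodesic containing the arc. Disjoint geodesics passing within $O(c)$ of $z_1$ are $O(c)$-close to each other. So for each of the three laminations, the directions of such arcs have measure $O(c)$. The same holds at $z_2$.

For a small fixed $c$ there is therefore a good point $z_3$, within distance one of $z_1$, such that Lemma 5.1(b) applies to $[z_1,z_3]$ and $[z_2,z_3]$ for both signs. By the linearity of $\Lambda$,
$$(N_{z_1}^\pm)^{-1}N_{z_2}^\pm=\exp\big(\pm Y+O(\eta^2)\big)$$
with a common $Y=O(\delta)$.

Choose the points $z_i$ in the proof of Proposition 3.3 to be good. Lemma 3.2 shows that $\E(v\pm W)=[f^{\kappa_\pm}\circ h]$, where $\kappa_\pm=\pm\kappa+O(\eta^2)$ and $\|\kappa\|_\infty=O(\delta)$. By (T3) and Cauchy's estimates, the second difference is $O(\eta^2)=O(\delta\omega(\delta))$. \eop

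We include the proof of the following classical criterion.

\stm{Lemma 5.3}{\it Let $f$ be a Lipschitz map from a ball of a Banach space to a Banach space, satisfying \eqref{second}. Then $f$ is differentiable on the concentric ball of half the radius, and its derivative has modulus of continuity $C\omega$ there.}

\stm{Proof} By \eqref{second}, consecutive terms of the sequence $2^n(f(v+2^{-n}W)-f(v))$ differ by at most $C\|W\|\omega(2^{-n}\|W\|)$. So it has a limit $L_vW$, and for small $W$,
$$f(v+W)=f(v)+L_vW+O\big(\|W\|\omega(\|W\|)\big).$$
Clearly $L_v(2W)=2L_vW$. Applying \eqref{second} to the segment between $v+2^{-n}W_1$ and $v+2^{-n}W_2$ shows that $L_v$ is additive. It is bounded by the Lipschitz constant, so it is linear.

If $\|W\|=\|v'-v\|=t$ is small, expand $f(v'+W)-f(v')$ at $v$ and at $v'$. This gives $L_{v'}W=L_vW+O(t\omega(t))$. \eop

\section{Earthquake theorem}

A \emph{hyperbolic lamination} is a metrizable space $X$ with charts (disk)$\times$(transversal), whose transition maps are continuous and holomorphic along the disks, such that each leaf is covered by $\D$ and the leafwise hyperbolic metric is continuous. For compact $X$ the continuity is automatic \cite{Ca}.

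Let $\hat X$ be the unit tangent bundle along the leaves. A point of $\hat X$ determines a locally isometric covering of a leaf by $\D$, which depends continuously on the point. The group $G$ acts on $\hat X$ by pre-composition.

\stm{Definition 6.1} For $Y=ML,\ \Z,\ T,\ B$, the space $Y(X)$ consists of the $G$-equivariant maps $\hat X\to Y(\D)$ which are bounded and weakly continuous. Norms and distances on $Y(X)$ are suprema over $\hat X$.

\vskip .2cm
For Riemann surfaces and for compact laminations, $T(X)$ is the usual Teichm\"uller space. A transversely continuous quasiconformal deformation of $X$ gives a point of $T(X)$ through its boundary values. Two deformations are Teichm\"uller equivalent exactly when these boundary values agree.

Conversely, the Beltrami coefficient of the barycentric extension \cite{DE} is equivariant, and it depends continuously on the weak topology in the $C^\infty$ sense on compact sets. So each point of $T(X)$ comes from a leafwise smooth, transversely continuous deformation, as in \cite[Theorem 5.1]{Sa1}. The same extension shows that, on bounded sets, $d_T$ is bi-Lipschitz equivalent to the distance defined by maps of $X$. By (T2), $\beta$ embeds $T(X)$ as an open subset of the Banach space $B(X)$.

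For the solenoid, write $\S=(\D\times\hat\Gamma)/\Gamma$, where $\Gamma$ is a closed surface group and $\hat\Gamma$ is its profinite completion. A point of $ML(\S)$ is an equivariant weakly continuous family $\mu_t$, $t\in\hat\Gamma$. Such a family is automatically continuous in each $\nu$-norm. Indeed, $\Gamma$ moves each test function into a fixed uniformly compact family, and it acts on $\hat\Gamma$ by isometries. So our space $ML(\S)$ is that of \cite[Definition 4.2]{Sa1}.

\stm{Theorem 6.2}{\it Let $X$ be a hyperbolic lamination. The maps $\mu\mapsto v_\mu$ and $\mu\mapsto E_\mu(X)$ are bijections from $ML(X)$ onto $\Z(X)$ and $T(X)$. The map $\E(v_\mu)=E_\mu(X)$ is a $C^1$ diffeomorphism. On bounded sets it is bi-Lipschitz, and the derivatives of $\E$ and $\E^{-1}$ in Bers coordinates have modulus of continuity $C\omega$.}

\stm{Proof} The maps in (E1) and (E2) are equivariant bijections which match bounded sets and are weak homeomorphisms on them. Composing with them gives the required bijections.

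Take suprema over $\hat X$ in Propositions 3.3 and 5.2. We find that $f=\beta\circ\E:\Z(X)\to B(X)$ is bi-Lipschitz and satisfies \eqref{second} on bounded sets. So Lemma 5.3 applies to $f$.

For the inverse, let $\phi$ lie in the image of a bounded set and let $\psi$ be small. By (T2), the points $v_\pm=f^{-1}(\phi\pm\psi)$ are defined and bounded. Let $\bar v$ be their midpoint. Since $\|v_+-v_-\|\le C\|\psi\|$, the estimate \eqref{second} gives $\|f(\bar v)-\phi\|\le C\|\psi\|\omega(\|\psi\|)$. The same bound then holds for $\|\bar v-f^{-1}(\phi)\|$. Thus $f^{-1}$ satisfies \eqref{second}, and Lemma 5.3 applies again. \eop

\stm{Theorem 6.3}{\it Let $\mu,\mu'\in ML(X)$ have norm at most $M$, and let $d=d_T(E_\mu(X),E_{\mu'}(X))$. Then $\|\mu-\mu'\|_\nu\asymp d$ for $\nu>1$. For $0<\nu\le1$,
$$C^{-1}d\le\|\mu-\mu'\|_\nu\le C\big(d\sqrt{\log(e+1/d)}\,\big)^\nu.$$
The constants depend only on $M$ and $\nu$.}

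\stm{Proof} Combine \eqref{easy} with Propositions 3.3 and 4.3, and take suprema over $\hat X$. When $\|v_\mu-v_{\mu'}\|>1/2$, the upper bounds are trivial. \eop

\section{Thurston's boundary for $T(X)$}

The Liouville measure $L$ is $dx\,dy/(x-y)^2$ in the upper half-plane, and $\L(h)=h^*L$. For $a_1,\dots,a_4$ in counterclockwise order,
$$L([a_1,a_2]\times[a_3,a_4])=2\log\cosh(\tau/2)\le\tau,$$
where $\tau$ is the distance between the geodesics $a_2a_3$ and $a_4a_1$. The masses $m,m^\perp$ which $\L(h)$ gives to a box and to its complementary box satisfy
\begin{equation}\label{bon}
e^{-m}+e^{-m^\perp}=1.
\end{equation}
The map $\L$ is equivariant, injective, and weakly continuous on bounded sets \cite{Bo1}, \cite{BS}.

\emph{Currents} on $X$ are defined as in Definition 6.1, using positive measures of finite $\nu$-norm. By mollification, all the $\nu$-norms give the same topology on them. \emph{Projective currents} are rays of nonzero currents, topologized as the unit sphere of $\|\cdot\|_1$.

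In this section constants do not depend on $\|\mu\|$. The next lemma is a quantitative version of the box estimates in \cite{Sa3}, \cite{BS}.

\stm{Lemma 7.1}{\it Let $Q$ be a rectangle in $[-1,1]^2$ and let $0<r\le1/10$. Let $Q^+$ and $Q^-$ be obtained by moving its sides outward and inward by $r$. Then
$$\mu(Q^-)-C\log(1/r)\le\L(h_\mu)(Q)\le\mu(Q^+)+C\log(1/r).$$}

\stm{Proof} By weak approximation, using $r/2$ in place of $r$, we may assume that $\mu$ has finitely many leaves. Write $Q=[a_1,a_2]\times[a_3,a_4]$ in counterclockwise order.

For the lower bound, suppose $Q^-$ contains leaves, and order them starting from the arc $[a_4,a_1]$. Normalize $E$ to be the identity on the gap before the first one, and let $T$ be its value on the gap after the last one. Then $T$ is a translation of length $\tau\ge\mu(Q^-)$ whose axis lies between these two leaves \cite{Th}. Let $e_-\in[a_1,a_2]$ and $e_+\in[a_3,a_4]$ be its fixed points.

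The map $h$ fixes the endpoints of the first leaf and agrees with $T$ at those of the last. By monotonicity and \eqref{supp},
$$h[a_1,a_2]\supset[e_-,Ta_2],\qquad h[a_3,a_4]\supset[e_+,a_4].$$
Send $e_-,e_+$ to $0,\infty$ by a bounded M\"obius map. Then $a_2\ge cr$ and $-C/r\le a_4<0$. Hence
$$\L(h)(Q)\ge\log(1+e^\tau a_2/|a_4|)\ge\tau-C\log(1/r).$$

For the upper bound, put $V_1=[a_4,a_1-r]$ and $V_2=[a_2,a_3-r]$. The gaps whose ideal boundary meets $V_i$ form a subtree of the tree dual to $\mu$. Choose closest gaps in these two subtrees, with isometries $g_1,g_2$. Each leaf between them separates $V_1$ from $V_2$, so it lies in $Q^+$. If the two gaps differ, both therefore meet a fixed compact set. In either case \eqref{qi} gives $\rho(g_1(0),g_2(0))\le\mu(Q^+)+C$.

The map $h$ agrees with $g_i$ at a point of $V_i$. By monotonicity and \eqref{supp},
$$h[a_4,a_1]\supset g_1[a_1-r,a_1],\qquad h[a_2,a_3]\supset g_2[a_3-r,a_3].$$
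A geodesic spanning an arc of length $r$ lies at distance $\log(1/r)+O(1)$ from $0$. So the geodesics $h(a_4)h(a_1)$ and $h(a_2)h(a_3)$ are at distance at most $\mu(Q^+)+C\log(1/r)$, and this bounds $\L(h)(Q)$. \eop

\stm{Theorem 7.2}{\it For $0<\nu\le1$ and all $\mu\in ML(X)$,
$$\|\L(E_\mu(X))-\mu\|_\nu\le C_\nu(2+\|\mu\|)^{1-\nu}\log^\nu(2+\|\mu\|).$$}

\stm{Proof} It suffices to treat $X=\D$ and a test function $\varphi$ supported in $[-\pi/4,\pi/4]^2$. Put $M=\|\mu\|+10$, $r=1/M$ and $\lambda=\L(h)-\mu$. First let $\nu=1$.

By averaging, choose $Q=[-b,b]^2$ with $\pi/4<b<9/10$ and $\mu(Q^+\setminus Q^-)\le C$. Lemma 7.1 gives $|\lambda(Q)|\le C\log M$. It also gives
$$|\lambda([-b,x]\times[-b,b])|\le C\log M+\mu\big(Q\cap([x-r,x+r]\times\mathbb R)\big).$$
The last term has bounded integral in $x$. Integrating by parts, we get $|\int_Qf_1\,d\lambda|\le C\log M$ for every function $f_1(x)$ of bounded Lipschitz norm. The same holds for functions of $y$.

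The support of $\mu$ in $Q$ lies on a monotone curve $\Sigma$ from $(-b,-b)$ to $(b,b)$. Parametrize $\Sigma$ by $t=x+y$, and let $\dot\varphi$ be the derivative of $\varphi$ along it. The formulas $df_1=\dot\varphi\,dx$ and $df_2=\dot\varphi\,dy$ define Lipschitz functions $f_1(x)$ and $f_2(y)$ with $\varphi=f_1+f_2$ on $\Sigma$. Thus $|\varphi-f_1-f_2|\le C\operatorname{dist}(\cdot,\Sigma)$, where we use the supremum metric. It remains to prove
$$\int_Q\operatorname{dist}(\cdot,\Sigma)\,d\L(h)\le C\log M.$$

For $(x_0,y_0)\in\Sigma$, consider the two rectangles
$$Q\cap\{x\ge x_0+2r,\ y\le y_0-2r\},\qquad Q\cap\{x\le x_0-2r,\ y\ge y_0+2r\}.$$
Their enlargements by $r$ miss $\Sigma$, so they have $\mu$-mass at most $\mu(Q^+\setminus Q)\le C$. By Lemma 7.1, the rectangles have $\L(h)$-mass at most $C\log M$. A point at distance $s>2r$ from $\Sigma$ belongs to one of them for a set of parameters $t$ of measure at least $s-2r$. Integrating in $t$, the integral in question is at most $2r\L(h)(Q)+C\log M\le C\log M$.

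For $\nu<1$, mollify $\varphi$ at the scale $\epsilon=M^{-1}\log M$. The mass of $|\lambda|$ on the relevant compact set is $O(M)$, so
$$|\lambda(\varphi)|\le CM\epsilon^\nu+C\epsilon^{\nu-1}\log M\le CM^{1-\nu}\log^\nu M.$$
\eop

\stm{Theorem 7.3}{\it The closure of $T(X)$ in the space of projective currents is $T(X)\cup PML(X)$. The map $v\mapsto\E(v/(1-\|v\|))$ extends to a homeomorphism from the closed unit ball of $\Z(X)$ onto this closure, sending a unit vector $v_\mu$ to $[\mu]$.}

\stm{Proof} We first note that $\L$ and its inverse are uniformly continuous on bounded sets. Consider bounded sequences of pairs, either in $T(\D)$ or of currents. The distances tend to zero if and only if, after translating by any sequence in $G$, the two members have the same weak limits along every subsequence. For $T(\D)$ this follows from (T2), and for currents from the compactness of the test functions supported in one box. Since $\L$ is an equivariant weak homeomorphism on bounded sets, the claim follows for $\D$. Taking suprema gives it for $X$.

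Let $\mu_v$ be the lamination corresponding to $v$, and put $s=1-\|v\|$. Define
$$J(v)=s\,\L(\E(v/s))\quad(s>0),\qquad J(v)=\mu_v\quad(s=0).$$
By Theorem 7.2,
\begin{equation}\label{J}
\|J(v)-\mu_v\|_1\le Cs\log(2+1/s).
\end{equation}
With Theorems 6.2 and 6.3, this shows that $J$ is continuous on the closed ball. Moreover $\|J(v)\|_1\asymp1$, by \eqref{J} for small $s$ and by \eqref{bon} otherwise.

Liouville currents have full support, and by \eqref{bon} two proportional ones are equal. So $v\mapsto[J(v)]$ is injective. Its image is $T(X)\cup PML(X)$.

Suppose that $[J(v_n)]$ converges. After passing to a subsequence, $J(v_n)$ converges and $s_n\to s$. If $s>0$, the currents $\L(\E(v_n/s_n))$ form a Cauchy sequence, so $v_n$ converges by the first paragraph and Theorem 6.2. If $s=0$, then $\mu_{v_n}$ is Cauchy by \eqref{J}, so $v_n$ converges by \eqref{easy}. Thus $[J]$ is a homeomorphism onto a closed set, in which $T(X)$ is dense. \eop

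\section{Sharpness for the universal hyperbolic solenoid}

\stm{Theorem 8.1}{\it For $X=\S$ and $X=\D$, the modulus of continuity of the derivative of $\E$ in Theorem 6.2 and the bounds in Theorems 6.3 and 7.2 have the optimal order. In particular $\E$ is not $C^{1,1}$ on any neighborhood of $0$.}

\stm{Proof} The bounds of order $d$ in Theorem 6.3 are attained by taking $\mu'=0$. We reduce the three remaining statements to the disk, and then give an example for each.

\emph{Reduction to the disk.} Represent $v\in\Z(\D)$ by its harmonic Beltrami coefficient $\kappa_v$, which depends linearly on $v$. By residual finiteness, the ball of radius $m$ about $0$ embeds in $\D/\Gamma_m$ for some finite index subgroup $\Gamma_m$ of $\Gamma$. Restrict $\kappa_v$ to this ball and extend it $\Gamma_m$-invariantly, by zero off the orbit of the ball. Lifting to $\S$, we obtain linear maps $R_m:\Z(\D)\to\Z(\S)$ of uniformly bounded norm. On the baseleaf, $R_mv$ converges weakly to $v$.

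The maps $\beta\circ\E$, $v\mapsto\mu_v$ and $\L\circ\E$ are weakly continuous on bounded sets, and our norms are weakly lower semicontinuous. So an upper bound of smaller order on $\S$ would give one on $\D$. This applies to the second difference \eqref{second}, to Proposition 4.3, and to Theorem 7.2.

Two of the examples use the lacunary sum
$$U_n(x)=\sum_{j=1}^n2^{-j}\big(1-\cos(2^j\pi x)\big)\qquad(0\le x\le1),$$
extended by zero. It is $C^{1,1}$, its supremum and Zygmund norms are bounded, and $|\ddot U_n|\le C2^n$. Also $\int|\dot U_n|^q\asymp n^{q/2}$ for each $q>0$ \cite[Chapter V]{Zy}. Put $\delta=2^{-n}$.

\emph{The derivative.} Work in the upper half-plane. If $v$ is convex, vanishes for $x\le0$ and is affine for $x\ge1$, then $\mu_v$ consists of vertical geodesics with transverse measure $\ddot v$. By \eqref{ode}, $\dot h=e^{\dot v}$. Hence the cross-ratio of $h(-1),h(0),h(1),\infty$ is
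$$\frac{h(1)-h(0)}{h(0)-h(-1)}=\int_0^1e^{\dot v}\,dx.$$
Take $\ddot v=\epsilon$ on $[0,1]$ and $W=c\delta U_n$, with $c$ so small that $v\pm W$ are convex. The second difference of the cross-ratio is
$$\int_0^1e^{\dot v}(2\cosh\dot W-2)\,dx\ge\int_0^1\dot W^2dx\asymp n\delta^2.$$
The cross-ratio is real-analytic in Bers coordinates, so its first two derivatives are bounded near the basepoint. For small fixed $\epsilon$ and large $n$, the left side of \eqref{second} is therefore at least $cn\delta^2$, while $\|W\|\le C\delta$. A modulus $o(\omega)$ for the derivative near $0$ would contradict this.

\emph{The measures.} In the notation of Section 4, let $v=s_1^2/2$. Then $K_p=ps_1-p^2/2$, the leaves are the vertical chords, and $x(p)=y(p)=\arcsin p$. Let $W(x)=\delta U_n(2x)$ on the upper semicircle, let $W=0$ on the lower one, and put $v'=v-W$.

For $0\le x(p)\le1/2$, the function
$$v'-K'_p=(s_1-p)^2/2-W+D_p$$
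attains its minimum value $0$ at $x'$ and $y'$. By \eqref{Dp}, both points are $O(\sqrt\delta)$-close to $x$. Differentiating at these minima gives
$$(\sin x'-p)\cos x'=\dot W(x')+O(\delta),\qquad(\sin y'-p)\cos y'=O(\delta).$$
Since $\ddot W$ is bounded, it follows that
$$|\dot W(x)|\le C|x'-x|+C\delta\le C|x'-y'|+C\delta.$$
Let $\varphi$ be $|x-y|^\nu$ times a fixed cutoff equal to one near these leaves. Then $\mu(\varphi)=0$, whereas
$$\mu'(\varphi)\ge c\int|\dot W|^\nu-C\delta^\nu\ge c(\delta\sqrt n)^\nu$$
for large $n$. Since $d\asymp\|W\|\le C\delta$, the upper bound in Theorem 6.3 is optimal for $0<\nu\le1$.

\emph{The Liouville current.} In the upper half-plane let $h(x)=x|x|^{t-1}$ with $t$ large, and let $\mu$ be its earthquake measure. For $x>0>y$ and $s=\log|x/y|$, the density of $\L(h)$ with respect to $L$ is
$$\frac{\dot h(x)\dot h(y)(x-y)^2}{(h(x)-h(y))^2}=\frac{t^2\cosh^2(s/2)}{\cosh^2(ts/2)}.$$
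On a leaf of $\mu$ this density equals one, because by \eqref{supp} a M\"obius map is tangent to $h$ at both endpoints. For $|s|\le t^{-1}\log t$ the density is at least $t$, so $\mu$ has no leaves in this strip. For $|s|\le1/t$ it is comparable to $t^2$.

Testing against $(t^{-1}\log t-|s|)_+^\nu$ times a fixed cutoff gives
$$\|\L(h)-\mu\|_\nu\ge c\,t^{1-\nu}\log^\nu t.$$
The extension $z|z|^{t-1}$ is $t$-quasiconformal, so $\|\L(h)\|_1\le Ct$ by the Beurling--Ahlfors distortion estimate \cite{Le}. Theorem 7.2 with $\nu=1$ then gives $\|\mu\|\le Ct$. Hence the bound in Theorem 7.2 is optimal. \eop

\end{document}
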